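\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
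\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Valuative independence via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blum and Liu on the existence of valuatively independent bases for log Calabi--Yau pairs over the field of Laurent series, together with its affine and projective analogues. The argument applies to every line bundle, ample or not. It uses resolution of singularities and Deligne's splitting of a mixed Hodge structure, and does not use the minimal model program.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A degeneration of Calabi--Yau (CY) varieties determines a polyhedral set of valuations, its essential skeleton \cite{KS06,MN15,NX16}. In the non-Archimedean approach to mirror symmetry, this set stands in for the base of a Strominger--Yau--Zaslow (SYZ) fibration. Mirror constructions such as \cite{GHK15} suggest that spaces of sections on a CY variety have bases that behave like monomials on a torus. One precise form of this expectation is \emph{valuative independence}: no valuation in the skeleton detects any cancellation in a linear combination of basis elements.
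\medskip

Blum and Liu \cite{BL26} proved that valuatively independent bases exist, and Yang Li \cite{Li26} deduced the metric SYZ conjecture from their theorem. Their proof builds degenerations over higher dimensional bases by means of the log canonical minimal model program (MMP). In this paper, we derive the theorem from classical Hodge theory. The main observation is that a rational form of top degree can be projected linearly to a logarithmic form without acquiring new poles.

\subsection{Main results}
We treat the three settings of \cite{BL26} by a single argument. Fix an algebraically closed field $\bk$ of characteristic zero. The remaining notation is recalled in Section \ref{s:prelims}.

\subsubsection{Affine CY varieties}

\begin{thm}\label{t:affine}
Let $(X,B)$ be a projective lc CY pair over $\bk$ and $U:=X\setminus\lfloor B\rfloor$. Then $H^0(U,\cO_U)$ has a basis $(\theta_i)_{i\in I}$ such that
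\[
v\big(\textstyle\sum_i a_i\theta_i\big)=\min\{v(\theta_i)\mid a_i\neq0\}
\]
for every finite linear combination with $a_i\in\bk$ and every $v\in\LC(X,B)$.
\end{thm}

When $B$ is reduced and is the support of an effective ample divisor, this is \cite[Theorem 1.1]{BL26}. Valuative independence of theta functions had been established for Looijenga pairs in \cite{Man16} and for cluster varieties in \cite{CMMM25}.

\subsubsection{Projective CY varieties}

\begin{thm}\label{t:projective}
Let $(X,B)$ be a projective lc CY pair over $\bk$ and $L$ any line bundle on $X$. Then $H^0(X,L)$ has a basis $\theta_1,\ldots,\theta_N$ such that
\[
v\big(\textstyle\sum_i a_i\theta_i\big)=\min\{v(\theta_i)\mid a_i\neq0\}
\]
for all $a_1,\ldots,a_N\in\bk$ and $v\in\LC(X,B)$.
\end{thm}

For ample $L$, this is \cite[Theorem 1.2]{BL26}.

\subsubsection{CY degenerations}

\begin{thm}\label{t:main}
Let $(X_K,B_K)$ be a projective lc CY pair over $K=\bk(\!(t)\!)$ and $L_K$ any line bundle on $X_K$ with a metric. Then $H^0(X_K,L_K)$ has a $K$-basis $\theta_1,\ldots,\theta_N$ such that
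\[
v\big(\textstyle\sum_i a_i\theta_i\big)=\min_i v(a_i\theta_i)
\]
for all $a_1,\ldots,a_N\in K$ and $v\in\Sk(X_K,B_K)$.
\end{thm}

The main theorem of Blum and Liu \cite[Theorem 1.3]{BL26} is the case in which $L_K$ is a sufficiently divisible power of an ample line bundle. Theorem \ref{t:main} shows that neither ampleness nor divisibility is needed. Explicit bases for the Fermat family of cubic curves can be found in \cite{HK26}.

\subsection{Sketch of proof}
All three results follow from a statement about rational functions. In it, either $K=\bk$ and $\Sigma=\LC(X_K,B_K)$, or $K=\bk(\!(t)\!)$ and $\Sigma=\Sk(X_K,B_K)$.

\begin{thm}\label{t:partition}
Let $(X_K,B_K)$ be a projective lc CY pair over $K$, and let $f_1,\ldots,f_r$ be nonzero rational functions on $X_K$ with $\sum_i f_i=1$. Then there are rational functions $g_1,\ldots,g_r$ with $\sum_i g_i=1$ such that the following hold for each $i$.
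\begin{enumerate}
\item The poles of $g_i$ on $X_K$ are simple, and occur only along prime divisors where $f_i$ has a pole.
\item Every $v\in\Sigma$ satisfies $v(g_i)\geq0$, and the inequality is strict if $v(f_i)>0$.
\end{enumerate}
\end{thm}

Suppose first that $K=\bC$ and that $B_K=-\Div(\Omega)$ for a rational $n$-form $\Omega$, where $n=\dim X_K$. On a small open set $U$, the form $f_i\Omega$ has a class in $H^n(U,\bC)$. Deligne's splitting projects this class to $F^nH^n(U,\bC)$, which is the space of logarithmic $n$-forms. Write the resulting form as $g_i\Omega$. Since $\Omega$ is itself logarithmic, $\sum_i g_i=1$. Since the splitting is functorial in $U$, the form $g_i\Omega$ is regular along each divisor over $X_K$ along which $f_i\Omega$ is regular. Properties (1) and (2) follow by comparing orders of vanishing. In general, we take a root of a pluricanonical form, and we spread out from $\bk[\![t]\!]$ to a smooth affine variety.
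\medskip

To obtain a basis, suppose that a section $s$ is a sum of sections $s_i$, each of which has larger value than $s$ at \emph{some} point of $\Sigma$. Theorem \ref{t:partition} with $f_i=s_i/s$ gives a new decomposition $s=\sum_i g_is$ of the same kind, whose terms have value at least that of $s$ at \emph{every} point of $\Sigma$. Linear algebra then shows that homogeneous bases of the associated graded space lift to valuatively independent bases.

\subsection{Relation to earlier work}
The argument in \cite{BL26} passes to a cone, realizes finitely many divisorial valuations by degenerations, and joins these into one family using \cite{HX13}. Vanishing for slc pairs then shows that a Rees module is flat. Reaching the field $\bk(\!(t)\!)$ further involves the moduli theory of stable pairs and an equivariant form of Artin approximation. None of these steps occurs below, and no result of \cite{BL26} is used. We do borrow from that paper the idea of lifting a basis from a multigraded space.

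The use of Hodge theory to compare arbitrary poles with logarithmic ones is familiar from the injectivity theorems of Esnault--Viehweg and Ambro \cite{EV92,Amb14}. In another context, Brown and Dupont \cite{BD25} use mixed Hodge theory to construct canonical logarithmic forms. The operator in Lemma \ref{l:operator} was suggested by an analogy with compatible Frobenius splittings \cite{BK05}. Results over power series rings are also reduced to the case of varieties in \cite{MN15,NX16}.

\bigskip
\noindent{\bf Structure of the paper.}
Section \ref{s:prelims} fixes notation and states the input from Hodge theory. Theorem \ref{t:partition} is proved in Section \ref{s:forms}. Section \ref{s:filts} contains the linear algebra, and Section \ref{s:valind} deduces Theorems \ref{t:affine}--\ref{t:main}.

\section{Preliminaries}\label{s:prelims}

From now on, $R$ is either $\bk$ or $\bk[\![t]\!]$. Its maximal ideal is $\fm$, its fraction field is $K$, and $v_K$ is the trivial or the $t$-adic valuation of $K$, respectively. Varieties are quasi-projective and geometrically integral.

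\subsection{Pairs and valuations}
Let $X$ be a normal integral scheme that is flat and quasi-projective over $R$ or over a field of characteristic zero. Let $\Gamma$ be a $\bQ$-divisor, not necessarily effective, with $K_X+\Gamma$ $\bQ$-Cartier. For a projective birational morphism $\mu:Y\to X$ with $Y$ regular, write $K_Y+\Delta=\mu^*(K_X+\Gamma)$. By \cite{Hir64,Tem08}, we can choose $\mu$ so that $\Supp\Delta$ and the preimage of any given proper closed subset of $X$ lie in a reduced snc divisor $E=\sum_jE_j$.

Let $\Val_X$ be the set of real valuations of the function field that have a center on $X$. We set $v(0)=\infty$. The log discrepancy of $v\in\Val_X$ is $A_{X,\Gamma}(v)=A_Y(v)-v(\Delta)$, where $A_Y$ is defined in \cite[Section 5]{JM12}. For a prime divisor $Q$ over $X$, we abbreviate $A_{X,\Gamma}(\ord_Q)$ to $A_{X,\Gamma}(Q)$. This number is $1-\coeff_Q\Delta$ if $Q\subset Y$. By definition, $A_Y(v)$ is a supremum over snc models in which $(Y,E)$ contributes the term $v(E)$. Hence
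\begin{equation}\label{e:logdisc}
A_{X,\Gamma}(v)\geq\sum_jA_{X,\Gamma}(E_j)\,v(E_j).
\end{equation}
We call $(X,\Gamma)$ \emph{sub-lc} if $A_{X,\Gamma}\geq0$ or, equivalently, the coefficients of $\Delta$ are at most $1$. In this case, $\LC(X,\Gamma)\subset\Val_X$ denotes the zero set of $A_{X,\Gamma}$.

A \emph{projective lc CY pair} $(X_K,B_K)$ over $K$ is a sub-lc pair in which $X_K$ is a normal projective $K$-variety, $B_K\geq0$, and $K_{X_K}+B_K\sim_\bQ0$.

\subsection{Skeleton}

\begin{defn}
A \emph{model} of a projective lc CY pair $(X_K,B_K)$ is a sub-lc pair $(X,\Gamma)$, with $X$ flat and projective over $R$, whose generic fiber is $(X_K,B_K)$ and which satisfies $K_X+\Gamma\sim_\bQ0$. We set
\[
\Sigma(X,\Gamma):=\{v\in\LC(X,\Gamma)\mid v|_K=v_K\}.
\]
\end{defn}

For $R=\bk$, this set is $\LC(X_K,B_K)$. For $R=\bk[\![t]\!]$, the essential skeleton $\Sk(X_K,B_K)$ is defined in \cite[Section 2.3]{BL26} to be $\Sigma(X,B+X_{0,\red})$ for a model of this special form, where $B$ is the closure of $B_K$ and $X_0$ is the closed fiber. Our proofs apply to $\Sigma=\Sigma(X,\Gamma)$ for an arbitrary model.

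\begin{rem}
The MMP is not needed to define the skeleton either. Take any normal flat projective extension $X$ of $X_K$ and a rational $m$-canonical form $\omega$ with divisor $-mB_K$ on $X_K$. A log resolution shows that there is a largest $c\in\bQ$ for which $\Gamma:=-\frac1m\Div_X(\omega)+cX_0$ gives a model, and that $\Sigma(X,\Gamma)\neq\emptyset$ for this $c$. For given $m$, the form $\omega$ is unique up to $K^\times$. So the log discrepancies of two models differ by a constant on the valuations extending $v_K$, and all nonempty sets $\Sigma(X,\Gamma)$ coincide. This is the viewpoint of \cite{KS06,MN15}.
\end{rem}

A metric on a line bundle $L_K$ is given by an extension over $R$ of a birational pullback of $L_K$. One evaluates a rational section at $v\in\Sigma$ by trivializing the extension at the center of $v$. When $R=\bk$, one trivializes $L_K$ itself. The only property we need is that nonzero rational sections $s,s'$ satisfy
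\begin{equation}\label{e:metric}
v(s)-v(s')=v(s/s').
\end{equation}

\subsection{Mixed Hodge structures}
A regular $n$-form $\eta$ on a smooth complex variety $U$ of dimension $n$ is closed, so it has a class $[\eta]\in H^n(U,\bC)$.

\begin{thm}[Deligne]\label{t:deligne}
The cohomology of a smooth complex variety $U$ of dimension $n$ carries a functorial mixed Hodge structure, whose Hodge filtration $F$ has the following properties.
\begin{enumerate}
\item If $\overline U$ is a smooth projective compactification of $U$ with snc boundary $Z$, then $\eta\mapsto[\eta]$ is an isomorphism from $H^0(\overline U,\omega_{\overline U}(Z))$ onto $F^nH^n(U,\bC)$.
\item There is a decomposition $H^n(U,\bC)=\bigoplus_{p,q}I^{p,q}$, compatible with restriction to open subvarieties, such that $F^nH^n(U,\bC)=\bigoplus_{p\geq n}\bigoplus_qI^{p,q}$.
\end{enumerate}
\end{thm}

For the mixed Hodge structure and (1), see \cite[3.2.5 and 3.2.13]{Del71}. Part (2) is the Deligne splitting \cite[1.2.11]{Del71}, \cite[Lemma-Definition 3.4]{PS08}, which is preserved by every morphism of mixed Hodge structures.

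\section{Logarithmic forms}\label{s:forms}

In this section, we prove Theorem \ref{t:partition}. We start over $\bC$ and then pass to $R$.

\subsection{Projection}
Let $M$ be the function field of a complex variety of dimension $n$. A \emph{divisor of $M$} means a prime divisor on a smooth variety with function field $M$. A rational $n$-form $\eta\in\Omega^n_{M/\bC}$ is \emph{logarithmic} if $\ord_Q\eta\geq-1$ for every divisor $Q$ of $M$.

\begin{lem}\label{l:projection}
There is a $\bC$-linear projection $P$ from $\Omega^n_{M/\bC}$ onto the subspace of logarithmic forms such that, for every divisor $Q$ of $M$,
\[
\ord_Q\eta\geq0\quad\Longrightarrow\quad\ord_QP(\eta)\geq0.
\]
\end{lem}

\begin{proof}
Given $\eta$, choose a smooth variety $U$ with function field $M$ on which $\eta$ is regular, and let $(\overline U,Z)$ be as in Theorem \ref{t:deligne}. Since this pair is lc, $H^0(\overline U,\omega_{\overline U}(Z))$ is exactly the space of logarithmic forms that are regular on $U$. Define $P(\eta)$ to be the unique element of this space whose class is the component of $[\eta]$ in $\bigoplus_{p\geq n}\bigoplus_qI^{p,q}$.

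By Theorem \ref{t:deligne}(2), shrinking $U$ does not change $P(\eta)$. Any two choices of $U$ have a common dense open subset, so $P(\eta)$ is independent of $U$. It follows that $P$ is linear and fixes logarithmic forms. If $\ord_Q\eta\geq0$, we may choose $U$ to contain the generic point of $Q$. Then $P(\eta)$ is regular at that point.
\end{proof}

\subsection{Truncation}
Dividing by a volume form turns $P$ into an operator on functions. The next definition describes its effect.

\begin{defn}
Let $(Y,\Delta)$ be sub-lc with $Y$ regular, and let $f,g$ be rational functions on $Y$. We call $g$ a \emph{truncation} of $f$ if every prime divisor $Q\subset Y$ satisfies
\[
\ord_Qg\geq-A_{Y,\Delta}(Q),\quad\text{with strict inequality whenever }\ord_Qf>-A_{Y,\Delta}(Q).
\]
\end{defn}

\begin{lem}\label{l:operator}
Let $Y$ be a smooth complex variety that is projective over an affine variety, and let $(Y,\Delta)$ be sub-lc with $K_Y+\Delta\sim_\bQ0$. Then there is a $\bC$-linear map $\Pi:\bC(Y)\to\bC(Y)$ such that $\Pi(1)=1$ and $\Pi(f)$ is a truncation of $f$ for all $f$.
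\end{lem}

\begin{proof}
Put $A:=A_{Y,\Delta}$, and fix a rational $m$-canonical form $\omega$ with $\Div(\omega)=-m\Delta$. Thus $A(Q)=1+\frac1m\ord_Q\omega$ for each prime divisor $Q$ over $Y$.
\medskip

\emph{Step 1: The case when $Y$ is projective.}
Write $\omega=h\eta^{\otimes m}$, where $h$ is a rational function and $\eta$ is a rational form of top degree. Adjoining an $m$-th root of $h$ gives a finite Galois field extension $M$ of $\bC(Y)$. Set $\Omega:=h^{1/m}\eta$.

If $Q'$ is a divisor of $M$, then $\ord_{Q'}$ restricts on $\bC(Y)$ to $e\cdot\ord_Q$ for some prime divisor $Q$ over $Y$ and integer $e\geq1$, and the ramification formula reads $1+\ord_{Q'}\eta=e(1+\ord_Q\eta)$; see \cite[Lemma 2.45 and proof of Proposition 5.20]{KM98}. Therefore
\begin{equation}\label{e:hurwitz}
1+\ord_{Q'}(f\Omega)=e\,\big(A(Q)+\ord_Qf\big)\qquad\text{for all }f\in\bC(Y).
\end{equation}
Taking $f=1$ shows that $\Omega$ is logarithmic. With $P$ as in Lemma \ref{l:projection}, define
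\[
u_f:=\frac{P(f\Omega)}{\Omega}\in M\qquad\text{and}\qquad
\Pi(f):=\frac1{[M:\bC(Y)]}\sum_{\sigma\in\Gal(M/\bC(Y))}\sigma(u_f).
\]
Then $\Pi$ is linear and $\Pi(1)=1$.

Fix a prime divisor $Q\subset Y$, and let $Q'$ be any divisor of $M$ above it. As $P(f\Omega)$ is logarithmic,
\[
\ord_{Q'}u_f\geq-1-\ord_{Q'}\Omega=-eA(Q).
\]
If $\ord_Qf>-A(Q)$, then $\ord_{Q'}(f\Omega)\geq0$ by \eqref{e:hurwitz}. In that case $\ord_{Q'}P(f\Omega)\geq0$, and the displayed inequality is strict. The Galois group permutes the divisors above $Q$ and preserves $e$. So the same bounds hold for each $\sigma(u_f)$, and hence for $\Pi(f)$. Dividing by $e$ shows that $\Pi(f)$ is a truncation of $f$.
\medskip

\emph{Step 2: The general case.}
Embed $Y$ as a closed subvariety of $\bA^N\times\bP^{N'}$, and let $\overline Y$ be a resolution of its closure in $\bP^N\times\bP^{N'}$. Let $H_\infty$ be the pullback to $\overline Y$ of the hyperplane $\bP^N\setminus\bA^N$, and put $\overline\Delta:=-\frac1m\Div_{\overline Y}(\omega)$. We may assume that $\Supp\overline\Delta\cup\Supp H_\infty$ is snc. Since $(Y,\Delta)$ is sub-lc, every component of $\overline\Delta$ with coefficient greater than $1$ lies in $H_\infty$. For an integer $c\gg0$ and a general member $H$ of the base point free system $|cH_\infty|$, set
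\[
\Delta':=\overline\Delta-cH_\infty+H.
\]
Then $K_{\overline Y}+\Delta'\sim_\bQ0$, and $(\overline Y,\Delta')$ is sub-lc by Bertini's theorem. Let $\Pi$ be the map that Step 1 provides for this pair.

Let $Q\subset Y$ be a prime divisor. If its strict transform is not a component of $H$, then $A_{\overline Y,\Delta'}(Q)=A(Q)$, and the required condition holds at $Q$. Otherwise $A_{\overline Y,\Delta'}(Q)=0$ and $A(Q)=1$, so $\ord_Q\Pi(f)\geq0>-A(Q)$.
\end{proof}

\subsection{Spreading out}
We need only one consequence of Lemma \ref{l:operator}. It involves finitely many functions and is preserved by pullback, which lets us transfer it to $R$.

\begin{prop}\label{p:truncation}
Let $Y$ be a regular integral scheme, flat and projective over $R$, and let $(Y,\Delta)$ be sub-lc with $K_Y+\Delta\sim_\bQ0$. Let $f_1,\ldots,f_r$ be nonzero rational functions with sum $1$. Assume that $\Delta$ and all $\Div(f_i)$ are supported on an snc divisor $E=\sum_jE_j$. Then there are truncations $g_i$ of $f_i$ with $\sum_ig_i=1$.
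\end{prop}

\begin{proof}
Write $\Delta=\sum_j(1-a_j)E_j$ and $\Div(f_i)=\sum_jd_{ij}E_j$. Put $n_{ij}:=\lceil a_j\rceil-1$ if $d_{ij}>-a_j$, and $n_{ij}:=\lfloor a_j\rfloor$ otherwise. The truncations of $f_i$ are precisely the elements of $H^0(Y,\sum_jn_{ij}E_j)$. So we must prove that
\begin{equation}\label{e:goal}
1\in\sum_iH^0\Big(Y,\sum_jn_{ij}E_j\Big)\subset H^0(Y\setminus E,\cO_Y).
\end{equation}

\emph{Step 1: We prove \eqref{e:goal} when $Y$ is instead a smooth $\bk$-variety that is projective over an affine variety.}
This includes the case $R=\bk$. All of the data descend to an algebraically closed subfield of $\bk$ of finite transcendence degree over $\bQ$, and such a field embeds in $\bC$. The spaces in \eqref{e:goal} commute with extension of the ground field, so we may assume that $\bk=\bC$. Now take $g_i:=\Pi(f_i)$, with $\Pi$ as in Lemma \ref{l:operator}.
\medskip

\emph{Step 2: For $R=\bk[\![t]\!]$, we descend the data to a smooth affine base.}
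The ring $R$ is the directed union of its smooth finitely generated $\bk$-subalgebras $T$ containing $t$. Indeed, given a finitely generated subalgebra $T_0\subset R$, the dominant map $\Spec R\to\Spec T_0$ lifts to a resolution of $\Spec T_0$ by the valuative criterion. An affine neighborhood $\Spec T$ of the image of the closed point then satisfies $T_0\subset T\subset R$.

Flat projective schemes, line bundles, sections, and isomorphisms over a directed union of rings descend to a finite stage \cite[\S8 and 11.2.6]{EGA}. So for large $T$ there is a flat projective morphism $\cY\to S:=\Spec T$ with $\cY\times_S\Spec R=Y$. Its generic fiber becomes integral over $K$. Hence $\cY$ is integral, and $Y\to\cY$ is dominant. We also descend the line bundles $\cO_Y(E_j)$, their canonical sections, and the trivializations of $\cO_Y(\sum_jd_{ij}E_j)$ given by the $f_i$. Thus $E_j$ is the pullback of an effective Cartier divisor $\cE_j$, and $f_i$ is a rational function on $\cY$ with divisor $\sum_jd_{ij}\cE_j$. The identity $\sum_if_i=1$ holds on $\cY$ by dominance.

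Let $o\in S(\bk)$ be the image of the closed point of $\Spec R$, so that $\cY_o=Y_0$. An element of $T$ that does not vanish at $o$ is a unit in $R$. We are therefore free to shrink $S$ around $o$.
\medskip

\emph{Step 3: After shrinking $S$, the variety $\cY$ is smooth and $\sum_j\cE_j$ is reduced and snc.}
Let $d=\dim S$ and $n=\dim Y_K$. Since $t\notin\fm^2$, it belongs to a regular system of parameters $t,u_2,\ldots,u_d$ at $o$. Subtracting scalar multiples of $t$, we arrange that $u_2,\ldots,u_d\in t^2R$. Then $\cO_{S,o}/(t^2,u_2,\ldots,u_d)\cong R/(t^2)$, and so
\[
\cO_{\cY,y}/(t^2,u_2,\ldots,u_d)\cong\cO_{Y,y}/(t^2)
\]
at each closed point $y\in Y_0$. Thus the Zariski cotangent space $T_y^*Y$ is the quotient of $T_y^*\cY$ by the span of $u_2,\ldots,u_d$. As $Y$ is regular,
\[
\dim T_y^*\cY\leq(n+1)+(d-1)=\dim\cY,
\]
so $\cY$ is smooth at $y$. Local equations of those $\cE_j$ that contain $y$ are linearly independent in $T_y^*\cY$, since their images in $T_y^*Y$ are. These conditions are open and $\cY\to S$ is proper, so they hold over a neighborhood of $o$.
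\medskip

\emph{Step 4: Conclusion.}
Being a flat morphism of smooth varieties, $\cY\to S$ is a flat local complete intersection. Hence $\omega_{\cY/S}$ pulls back to $\omega_{Y/R}$ \cite[Theorem 6.4.9]{Liu02}. Put $\Delta_\cY:=\sum_j(1-a_j)\cE_j$. For a suitable $m>0$, the line bundle $\omega_{\cY/S}^{\otimes m}(m\Delta_\cY)$ has trivial pullback to $Y$, so it becomes trivial after enlarging $T$. We make this enlargement, and then shrink $S$ so that the conclusion of Step 3 holds and $\omega_S$ is trivial.

Now $(\cY,\Delta_\cY)$ is sub-lc and $K_\cY+\Delta_\cY\sim_\bQ0$. Step 1, applied to $\cY$ and the irreducible components of the $\cE_j$, gives $1\in\sum_iH^0(\cY,\sum_jn_{ij}\cE_j)$. Pulling back to $Y$ yields \eqref{e:goal}.
\end{proof}

\subsection{Partitions of unity}

\begin{proof}[Proof of Theorem \ref{t:partition}]
Write $\Sigma=\Sigma(X,\Gamma)$ for a model $(X,\Gamma)$, and put $A:=A_{X,\Gamma}$. Choose a resolution $\mu:Y\to X$ such that all $\Div_Y(f_i)$ and the divisor $\Delta$ defined by $K_Y+\Delta=\mu^*(K_X+\Gamma)$ are supported on an snc divisor $E=\sum_jE_j$. Let $g_1,\ldots,g_r$ be the truncations given by Proposition \ref{p:truncation}. They have sum $1$ and are regular on $Y\setminus E$.

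To prove (1), let $Q$ be a prime divisor on $X_K$, which we identify with the strict transform of its closure. Since $B_K$ is effective, $A(Q)\leq1$. Hence $\ord_Qg_i\geq-A(Q)\geq-1$. If $\ord_Qg_i=-1$, then both inequalities are equalities, and the definition of a truncation forces $\ord_Qf_i\leq-1$.

To prove (2), fix $v\in\Sigma$ and let $J:=\{j\mid v(E_j)>0\}$. By \eqref{e:logdisc}, every $j\in J$ satisfies $A(E_j)=0$, and hence $\ord_{E_j}g_i\geq0$. At the center of $v$ on $Y$, the function $f_i$ is a unit times a Laurent monomial in local equations of the $E_j$, while $g_i$ is a regular function times such a monomial. This gives
\[
v(f_i)=\sum_{j\in J}v(E_j)\ord_{E_j}f_i\qquad\text{and}\qquad v(g_i)\geq\sum_{j\in J}v(E_j)\ord_{E_j}g_i\geq0.
\]
If $v(f_i)>0$, then $\ord_{E_j}f_i>0=-A(E_j)$ for some $j\in J$. Therefore $\ord_{E_j}g_i>0$, and so $v(g_i)>0$.
\end{proof}

\section{Filtrations}\label{s:filts}

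This section is purely algebraic. Let $V$ be a $K$-subspace of a field extension of $K$, and let $\Sigma$ be a nonempty set of real valuations of that field extending $v_K$.

\subsection{Definition}
A $K$-basis $(\theta_i)_{i\in I}$ of $V$ is \emph{valuatively independent} if $v(\sum_ia_i\theta_i)=\min_iv(a_i\theta_i)$ for every $v\in\Sigma$ and every finite linear combination with $a_i\in K$.

For $s\in V$, let $s^\trop$ be the function $v\mapsto v(s)$ on $\Sigma$. We order functions pointwise, and write $\psi>\varphi$ if $\psi\geq\varphi$ and $\psi\neq\varphi$. For $\varphi:\Sigma\to\bR$, define $R$-modules
\[
F^\varphi V:=\{s\in V\mid s^\trop\geq\varphi\},\qquad
F^{>\varphi}V:=\sum_{\psi>\varphi}F^\psi V,\qquad
\gr^\varphi V:=F^\varphi V/F^{>\varphi}V.
\]
Since $\fm F^\varphi V\subset F^{>\varphi}V$, the last of these is a $\bk$-vector space. An element $s\in F^\varphi V$ with nonzero class in $\gr^\varphi V$ satisfies $s^\trop=\varphi$.

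\subsection{Simultaneous diagonalization}
We will use the following standard form of linear compactness.

\begin{lem}\label{l:compact}
In a finitely generated $R$-module $N$, a family $(C_\alpha)$ of cosets of submodules that is totally ordered by inclusion has a common element.
\end{lem}

\begin{proof}
The images of the $C_\alpha$ in the finite dimensional $\bk$-vector space $N/\fm^lN$ form a chain of affine subspaces, which has a smallest member $C^{(l)}$. The maps $C^{(l+1)}\to C^{(l)}$ are surjective and $N$ is complete, so some $x\in N$ maps into every $C^{(l)}$. By Krull's intersection theorem, $x\in\bigcap_l(C_\alpha+\fm^lN)=C_\alpha$ for all $\alpha$.
\end{proof}

\begin{prop}\label{p:criterion}
The space $V$ has a valuatively independent basis if the following conditions hold.
\begin{enumerate}
\item[(a)] Each $F^\varphi V$ is a finitely generated $R$-module.
\item[(b)] If $0\neq s=s_1+\cdots+s_r$ with $s_i\in V$, and for each $i$ there is $v_i\in\Sigma$ with $v_i(s_i)>v_i(s)$, then $s\in F^{>\varphi}V$ for $\varphi=s^\trop$.
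\end{enumerate}
\end{prop}

\begin{proof}
The group $v_K(K^\times)$ acts on functions $\Sigma\to\bR$ by adding constants. Choose one function $\varphi$ in each orbit, and lift a $\bk$-basis of $\gr^\varphi V$ to $F^\varphi V$. Let $(\theta_i)_{i\in I}$ be the family of all these lifts. Multiplication by $c\in K^\times$ identifies $\gr^\varphi V$ with $\gr^{\varphi+v_K(c)}V$, and units of $R$ act on these spaces by nonzero scalars. So the following holds for every $\psi:\Sigma\to\bR$.
\begin{enumerate}
\item[($*$)] For each $i$ with $\theta_i^\trop$ in the orbit of $\psi$, choose any $c_i\in K^\times$ with $(c_i\theta_i)^\trop=\psi$. Then the classes of these $c_i\theta_i$ form a $\bk$-basis of $\gr^\psi V$.
\end{enumerate}
\medskip

\emph{Step 1: The $\theta_i$ are linearly independent.}
Suppose that a nonempty finite sum $\sum_ic_i\theta_i$ with $c_i\in K^\times$ vanishes. Let $\psi$ be minimal among the functions $(c_i\theta_i)^\trop$, and let $s$ be the sum of the terms with $(c_i\theta_i)^\trop=\psi$. By ($*$), $s\notin F^{>\psi}V$, so $s^\trop=\psi$. By minimality, each remaining term has value greater than $\psi(v)$ at some $v\in\Sigma$. The remaining terms add up to $-s$. Thus (b) gives $s\in F^{>\psi}V$, a contradiction.
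\medskip

\emph{Step 2: Each $F^\varphi V$ is generated over $R$ by the elements $c\theta_i$, with $c\in K$, that it contains.}
Let $N\subset F^\varphi V$ be the submodule that they generate, and suppose that $N\neq F^\varphi V$. By (a) and Nakayama's lemma, there is an $R$-linear surjection $\ell:F^\varphi V\to\bk$ that kills $N$. Consider the nonempty partially ordered set
\[
\Psi:=\{s^\trop\mid s\in F^\varphi V,\ \ell(s)=1\}.
\]
As $\psi$ runs through a chain in $\Psi$, the sets $\ell^{-1}(1)\cap F^\psi V$ form a chain of cosets. They have a common element $s$ by Lemma \ref{l:compact}, and $s^\trop\in\Psi$ is an upper bound for the chain. By Zorn's lemma, $\Psi$ has a maximal element $\psi$.

The map $\ell$ kills $F^{\psi'}V$ for each $\psi'>\psi$, since otherwise it would take the value $1$ there, contradicting maximality. But ($*$) gives $F^\psi V\subset N+F^{>\psi}V$. So $\ell$ kills $F^\psi V$, which is impossible because $\psi\in\Psi$.
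\medskip

\emph{Step 3: Conclusion.}
Given $0\neq s\in V$, apply Step 2 with $\varphi=s^\trop$. We obtain a finite expansion $s=\sum_ia_i\theta_i$ with $v(a_i\theta_i)\geq v(s)$ for all $i$ and all $v\in\Sigma$. By Step 1, it is the only expansion of $s$. Hence $(\theta_i)_{i\in I}$ is a basis, and the ultrametric inequality gives $v(s)=\min_iv(a_i\theta_i)$.
\end{proof}

\section{Valuative independence}\label{s:valind}

It remains to check the two conditions of Proposition \ref{p:criterion}. Let $(X_K,B_K)$ and $\Sigma$ be as in Theorem \ref{t:partition}.

\subsection{Spaces of sections}

\begin{lem}\label{l:sections}
Let $U\subset X_K$ be a nonempty open set and $D$ a Weil divisor on $U$. Then $V:=H^0(U,\cO_U(D))$, viewed as a space of rational functions, satisfies condition (b) of Proposition \ref{p:criterion}.
\end{lem}

\begin{proof}
Let $s=\sum_is_i$ and $v_i$ be as in (b). Discard the terms equal to zero, and apply Theorem \ref{t:partition} to $f_i:=s_i/s$. This gives $s=\sum_ig_is$. By part (1) of that theorem, $\ord_Qg_i\geq\min\{0,\ord_Qf_i\}$ for every prime divisor $Q\subset U$. Hence
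\[
\ord_Q(g_is)\geq\min\{\ord_Qs,\ord_Qs_i\}\geq-\coeff_QD,
\]
and so $g_is\in V$. By part (2), $v(g_is)\geq v(s)$ for all $v\in\Sigma$, with strict inequality at $v_i$. Thus each $g_is$ lies in $F^{>\varphi}V$ for $\varphi=s^\trop$, and so does $s$.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{t:affine}]
Let $V:=H^0(U,\cO_U)$. Each component $Q$ of $\lfloor B\rfloor$ satisfies $\ord_Q\in\LC(X,B)$. So the elements of a given $F^\varphi V$ have poles of bounded order along $\lfloor B\rfloor$, and no other poles. As $X$ is projective, $F^\varphi V$ is finite dimensional. The theorem now follows from Lemma \ref{l:sections} and Proposition \ref{p:criterion}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:projective} and \ref{t:main}]
Take $R=\bk$ for the first theorem and $R=\bk[\![t]\!]$ for the second. Choose a nonzero rational section $\tau$ of the line bundle, with divisor $D$. Division by $\tau$ identifies the space of global sections with $V:=H^0(X_K,\cO_{X_K}(D))$. By \eqref{e:metric}, it changes $v(s)$ by an amount independent of $s$. So it suffices to find a valuatively independent basis of $V$.

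Fix $v\in\Sigma$. Then $e^{-v}$ is a norm on the finite dimensional $K$-vector space $V$. Since $K$ is complete, this norm is equivalent to the maximum norm in any basis. Each $F^\varphi V$ is bounded for it, hence lies in a finitely generated $R$-module, and is therefore finitely generated. This proves condition (a) of Proposition \ref{p:criterion}. Condition (b) is Lemma \ref{l:sections}, so the proposition provides the required basis.
\end{proof}

\begin{thebibliography}{CMMM25}

\bibitem[Amb14]{Amb14}
F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014), 999--1023.

\bibitem[BD25]{BD25}
F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

\bibitem[BK05]{BK05}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math., vol.~231, Birkh\"auser, 2005.

\bibitem[BL26]{BL26}
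H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[CMMM25]{CMMM25}
M.-W.~Cheung, T.~Magee, T.~Mandel, and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, preprint, 2025.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[GHK15]{GHK15}
M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem[Hir64]{Hir64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

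\bibitem[HK26]{HK26}
J.~Hultgren and S.~Khalid, \emph{Valuatively independent bases for the Fermat family of cubic curves}, arXiv:2604.16296.

\bibitem[HX13]{HX13}
C.~D.~Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\bibitem[KS06]{KS06}
M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, The unity of mathematics, Progr. Math., vol.~244, Birkh\"auser, 2006, 321--385.

\bibitem[Li26]{Li26}
Y.~Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.

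\bibitem[Liu02]{Liu02}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Man16]{Man16}
T.~Mandel, \emph{Tropical theta functions and log Calabi--Yau surfaces}, Selecta Math. (N.S.) \textbf{22} (2016), 1289--1335.

\bibitem[MN15]{MN15}
M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

\bibitem[NX16]{NX16}
J.~Nicaise and C.~Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. \textbf{138} (2016), 1645--1667.

\bibitem[PS08]{PS08}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3), vol.~52, Springer, 2008.

\bibitem[Tem08]{Tem08}
M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

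\end{thebibliography}

\end{document}
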